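\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\cc}{\mathfrak c}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\wKH}{\mathrm{wKH}}

\begin{document}

\title{Small proper forcings and Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is consistent with an arbitrarily large continuum that every atomless semiproper forcing of size below the continuum adds a Cohen real, and that semiproper forcings obey Foreman's maximality principle below the continuum. The main step is a ZFC theorem, a form of Silver's branch lemma valid for all proper forcings.
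\end{abstract}

\maketitle

\section{Results}

\begin{thmA}
Relative to a Mahlo cardinal, it is consistent that $\cc=2^{\aleph_0}$ is arbitrarily large and
\begin{enumerate}
\item every atomless semiproper forcing of size less than $\cc$ adds a Cohen real;
\item every semiproper forcing, of any size, which adds a new bounded subset of $\cc$ either adds a real or collapses $\cc$.
\end{enumerate}
\end{thmA}

Zapletal \cite{Za} showed that all atomless forcings of size $\aleph_1$ can add a Cohen real, and asked about size $\aleph_2$. Part (1) answers this for semiproper forcings, at all sizes below the continuum at once.

Part (2) is an instance of Foreman's maximality principle \cite{FMS}, which says that every nontrivial forcing adds a real or collapses a cardinal. Instances of the principle have been obtained for forcings adding a subset of $\omega_1$ \cite{T1,CK}, for forcings adding a subset of $\omega_2$ \cite{GS,MV}, and for c.c.c.\ and sufficiently closed forcings \cite{GH}. Those results allow a restricted range of cardinals or a narrow class of forcings. Theorem A covers all cardinals below $\cc$, but it does assume semiproperness. Without that assumption, neither Zapletal's question nor Foreman's principle is settled here.

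\begin{remark}\label{rem:hyp}
Let $\wKH$ assert that some tree of size and height $\omega_1$ has more than $\aleph_1$ cofinal branches. We derive (1) and (2) from $\MA+\neg\wKH$ and the absence of weakly inaccessible cardinals $\le\cc$. For proper forcings $\MA+\neg\wKH$ suffices, if ``collapses $\cc$'' is read as ``makes $\cc$ a non-regular ordinal''. The consistency of $\MA+\neg\wKH$ with large continuum is due to Mohammadpour \cite{Mo}.

Both bounds in Theorem A are sharp. The forcing $\Add(\omega_1,1)$ is $\sigma$-closed and has size $\cc$. Under $\MA$, the $\sigma$-closed forcing $\Add(\cc,1)$ preserves all cardinals.
\end{remark}

No new iteration is needed, because of the following two theorems of ZFC. They show that above $\aleph_1$ properness itself is the obstruction. As usual, $\covM$ is the least number of meager sets which cover the real line.

\begin{thmB}
Let $T$ be a tree whose height $\mu$ has uncountable cofinality and whose levels have size less than $\covM$. Let $b$ be a cofinal branch of $T$ in a proper forcing extension of $V$.
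\begin{enumerate}
\item If $\cf^V\mu>\omega_1$, then $b\in V$.
\item If $\cf^V\mu=\omega_1$, then there is in $V$ a tree $X\subset T$ of size and height $\omega_1$ such that $b$ is the downward closure of a cofinal branch of $X$.
\end{enumerate}
\end{thmB}

\begin{remark}
Silver's lemma \cite{Si} says that $\sigma$-closed forcing adds no cofinal branch to such a tree when its levels have size less than $\cc$. For proper forcing the exception in (2) is necessary, as Suslin trees show. Under $\MA+\neg\mathrm{CH}$ the tree ${}^{<\omega_2}2$ shows that levels of size exactly $\covM$ cannot be allowed.
\end{remark}

\begin{corollary}
If $\covM>\aleph_1$, then no proper forcing adds a new cofinal branch to a tree of height $\omega_2$ with levels of size at most $\aleph_1$. In particular, no normal $\omega_2$-Suslin tree is proper.
\end{corollary}

\begin{corollary}\label{cor:subset}
Every atomless proper forcing of size less than $\covM$ adds a new subset of $\omega_1$.
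\end{corollary}

\begin{proof}
Let the universe of the forcing be a cardinal $\lambda<\covM$, and let $G\subset\lambda$ be generic. Since $G\notin V$, there is a least $\alpha$ with $G\cap\alpha\notin V$, and $\alpha$ is a limit ordinal. Let $T$ consist of the pairs $\langle\beta,y\rangle$ such that $\beta<\alpha$ and some condition forces $\dot G\cap\beta=\check y$, ordered by end-extension. Then $|T|\le\lambda$, and $G$ determines a new cofinal branch of $T$.

If $\cf^V\alpha=\omega$, we get a new $\omega$-sequence of nodes. The nodes can be coded by reals in $V$, so we get a new real. Otherwise Theorem B yields a new subset of a ground model set of size $\aleph_1$.
\end{proof}

\begin{thmC}
Suppose that $\aleph_1\le\lambda<\covM$ and no cardinal $\le\lambda$ is weakly inaccessible. Then, for trees of size at most $\lambda$, Theorem B holds for all semiproper forcing extensions.
\end{thmC}

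The next example shows that the hypotheses in Remark \ref{rem:hyp} cannot give more.

\begin{example}\label{ex}
In the model built for Theorem A there is an atomless forcing which preserves stationary subsets of $\omega_1$ and violates both (1) and (2).
\end{example}

\begin{question}
Can $\covM$ be replaced by $\cc$ in Theorem B? For instance, can an $\omega_2$-Suslin tree be proper when CH fails?
\end{question}

\begin{question}
Is it consistent with arbitrarily large continuum that all atomless forcings of size less than $\cc$ add a Cohen real?
\end{question}

\section{Proof of Theorem B}

We build a countable elementary submodel $M$ for which no node of $T$ can be the continuation of an $M$-generic branch. The model is obtained from a sufficiently generic filter on a countable poset of finite approximations.

The approximations come from a closed game that keeps prescribed objects out of a Skolem hull, a device used by Gitik \cite{Gi} and Veli\v ckovi\'c \cite{Ve}. That new reals can destroy the properness of an old $\sigma$-closed forcing was observed by Shelah \cite{Sh} for $\mathcal P(\omega)/\mathrm{fin}$. We use the standard fact that fewer than $\covM$ dense subsets of a countable poset can be met by a filter \cite{BJ}.

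Fix $T$, a proper forcing $P$, and a name $\dot b$ for a cofinal branch of $T$. Choose a regular $\chi$ such that $T$ and all its subsets belong to $H_\chi$, and put
\[
D=[H_\chi]^{\le\aleph_1},
\]
ordered by inclusion. This set is closed under unions of $\aleph_1$ many elements.

For $d\in D$, let $T(d)$ be the downward closure of the union of those elements of $d$ which are chains in $T$. For $t\in T\setminus T(d)$, let $\ex(t,d)$ be the least $s\le t$ with $s\notin T(d)$. It is the node at which $t$ exits $T(d)$.

Choose a regular $\theta$ such that $D,P,\dot b\in H_\theta$ and $\theta$ is large enough to witness the properness of $P$. Fix a wellordering of $H_\theta$, and let $\Sk(e)$ denote the resulting Skolem hull of $e\subset H_\theta$.

Given finite sets $e,O\subset H_\theta$, the game $\mathcal G(e,O)$ has $\omega$ rounds. In round $n$, Player I plays $a_n\in D$ and Player II answers with $d_n\in D$ such that $a_n\subset d_n$. Player II wins if
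\[
\Sk(e\cup\{d_n:n\in\omega\})\cap O=\emptyset .
\]
If she loses, she does so at a finite stage, so the game is determined. Call $\langle e,O\rangle$ \emph{safe} if Player II has a winning strategy. Every pair $\langle e,\emptyset\rangle$ is safe. For a safe pair define
\begin{align*}
A(e,O)&=\{d\in D:\langle e\cup\{d\},O\rangle\text{ is safe}\},\\
F(e,O)&=\{x\in H_\theta:\langle e,O\cup\{x\}\rangle\text{ is not safe}\}.
\end{align*}

\begin{lemma}\label{lem:game}
Let $\langle e,O\rangle$ be safe.
\begin{enumerate}
\item $\Sk(e)\cap O=\emptyset$, and $A(e,O)$ is cofinal in $D$.
\item $F(e,O)$ is countable.
\item If $x\in F(e,O)$, there is a finite $e'\supset e$ such that $\langle e',O\rangle$ is safe and $x\in\Sk(e')$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:options}
Let $A\subset D$ be cofinal, and let $F_d$ be a countable set for each $d\in A$. Then there is a countable $A_0\subset A$ such that for every $t\in T$ there is $d\in A_0$ with $t\in T(d)$ or $\ex(t,d)\notin F_d$.
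\end{lemma}

Let $e_0\subset H_\theta$ be finite. Let $N$ be a countable elementary submodel of a much larger $H_\Theta$, containing $e_0$, $T$, $D$, $H_\theta$ and its wellordering. Define $Q$ to be the countable set of all safe pairs $\langle e,O\rangle\in N$ with $e_0\subset e$. A pair is stronger when both of its coordinates are larger.

For a filter $g\subset Q$ put
\[
M_g=\bigcup\{\Sk(e):\langle e,O\rangle\in g\}.
\]
This is a countable elementary submodel of $H_\theta$ with $e_0\subset M_g\subset N$. By Lemma \ref{lem:game}(1) and the directedness of $g$, it is disjoint from $O$ whenever $\langle e,O\rangle\in g$.

\begin{lemma}\label{lem:dense}
For each $t\in T$, the following set $E_t$ is dense in $Q$. It consists of those $\langle e,O\rangle$ for which some $d\in e\cap D$ satisfies
\[
t\in T(d),\quad\text{or}\quad \ex(t,d)\in O,\quad\text{or}\quad \ex(t,d)\notin N.
\]
\end{lemma}

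We first deduce the theorem from these lemmas.

\begin{claim}\label{cl:cover}
$P$ forces that $\dot b\subset T(d)$ for some $d\in\check D$.
\end{claim}

\begin{proof}
Suppose that $p$ forces the contrary. Take $e_0\supset\{P,p,\dot b,T,D\}$ and choose $N$ as above. The ordinal $\gamma=\sup(N\cap\mu)$ is less than $\mu$, and the $\gamma$-th level $T_\gamma$ has size less than $\covM$. So there is a filter $g\subset Q$ meeting $E_t$ for every $t\in T_\gamma$. Put $M=M_g$.

By properness there is a generic filter $G\subset P$ containing $p$ such that $M[G]\cap V=M$. Let $b=\dot b^G$, and let $t$ be the node of $b$ on level $\gamma$. Since $g$ meets $E_t$, there is $d\in M\cap D$ such that
\begin{equation}\label{eq:kill}
t\in T(d)\quad\text{or}\quad\ex(t,d)\notin M.
\end{equation}

Let $u$ be the least node of $b$ outside $T(d)$. It is definable from $b$, $T$ and $d$, so $u\in M[G]\cap V=M$. Its height is therefore less than $\gamma$, and $u\le t$. As $T(d)$ is downward closed, we get $t\notin T(d)$ and $\ex(t,d)=u\in M$. This contradicts \eqref{eq:kill}.
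\end{proof}

Now let $b\subset T(d)$, where $d\in D$. In $V$, the set $T(d)$ is the union of a family $\mathcal C$ of at most $\aleph_1$ downward closed chains.

Suppose that $\cf\mu>\omega_1$. Choose $\alpha<\mu$ so large that the non-cofinal members of $\mathcal C$ lie below level $\alpha$ and distinct cofinal members differ on level $\alpha$. Every node of $b$ above level $\alpha$ belongs to a member of $\mathcal C$ which passes through the node of $b$ on level $\alpha$. There is only one such member, and so it equals $b$.

Suppose that $\cf\mu=\omega_1$. Fix a cofinal set $L\subset\mu$ of order type $\omega_1$ in $V$, and let $X$ consist of the nodes of $T(d)$ with height in $L$. This tree is as required in (2).

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lem:game}]
Fix a winning strategy $\tau$ for Player II in $\mathcal G(e,O)$. If $d_0,\dots,d_n$ are her first moves in a play following $\tau$, then $\langle e\cup\{d_0,\dots,d_n\},O\rangle$ is safe. This gives (1).

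For (3), let $\tau$ play against a winning strategy for Player I in $\mathcal G(e,O\cup\{x\})$. The resulting hull meets $O\cup\{x\}$ and misses $O$, so it contains $x$. Finitely many moves already put $x$ into the hull, and we add them to $e$.

For (2), suppose that $x_\xi$, $\xi<\omega_1$, are distinct elements of $F(e,O)$. Let $\sigma_\xi$ be a winning strategy for Player I in $\mathcal G(e,O\cup\{x_\xi\})$. Consider the play in which Player II follows $\tau$ and Player I plays
\[
a_n=\bigcup_{\xi<\omega_1}\sigma_\xi(d_0,\dots,d_{n-1})\in D.
\]
The sequence $\langle d_n:n\in\omega\rangle$ is a legal response to each $\sigma_\xi$. As in the proof of (3), the countable set $\Sk(e\cup\{d_n:n\in\omega\})$ contains every $x_\xi$. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:options}]
The argument is a directed version of Kurepa's analysis of narrow trees. Say that $t$ \emph{passes} $d\in A$ if $t\notin T(d)$ and $\ex(t,d)\in F_d$. If the lemma fails, then for every countable $B\subset A$ some node passes all members of $B$.

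For $d\in A$, let $S_d$ be the set of those $u\in F_d$ with the following property: for every countable $B\subset A$, some node $t$ passes all members of $B\cup\{d\}$ and has $\ex(t,d)=u$. Note that $S_d\subset T\setminus T(d)$.

For each of the countably many $u\in F_d\setminus S_d$ choose a countable subset of $A$ witnessing $u\notin S_d$, and let $B_d$ be the union of these sets. Then
\begin{equation}\label{eq:Bd}
\text{if $t$ passes all members of $B_d\cup\{d\}$, then $\ex(t,d)\in S_d$.}
\end{equation}
In particular $S_d\neq\emptyset$.

Let $d\subset d'$ be in $A$, so that $T(d)\subset T(d')$. For $u'\in S_{d'}$ put $\pi_{d'd}(u')=\ex(u',d)$. Every $t$ with $\ex(t,d')=u'$ satisfies $\ex(t,d)=\pi_{d'd}(u')$. Applying the definition of $S_{d'}$ to sets $B$ containing $d$, we see that $\pi_{d'd}$ maps $S_{d'}$ into $S_d$.

This map is onto. Given $u\in S_d$, take $t$ which passes all members of $B_{d'}\cup\{d,d'\}$ and has $\ex(t,d)=u$. By \eqref{eq:Bd}, $\ex(t,d')$ belongs to $S_{d'}$, and it is mapped to $u$. Clearly $\pi_{d'd}\circ\pi_{d''d'}=\pi_{d''d}$ whenever $d\subset d'\subset d''$.

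\begin{claim}
There is $d_0\in A$ such that $\pi_{dd_0}$ is a bijection for all $d\supset d_0$ in $A$.
\end{claim}

\begin{proof}
Otherwise there is an increasing sequence $\langle d_\xi:\xi\le\omega_1\rangle$ in $A$ such that no $\pi_{d_{\xi+1}d_\xi}$ is injective. By surjectivity, for each $\xi<\omega_1$ some two elements of $S_{d_{\omega_1}}$ have the same image in $S_{d_\xi}$ and different images in $S_{d_{\xi+1}}$. The maps commute, so such a pair determines $\xi$. But $S_{d_{\omega_1}}$ has only countably many pairs.
\end{proof}

Fix $u\in S_{d_0}$. For $d\supset d_0$ in $A$, let $u_d\in S_d$ be the unique preimage of $u$. If $d_0\subset d\subset d'$, then $u_d=\pi_{d'd}(u_{d'})\le u_{d'}$. Since $A$ is directed, the set $c$ of all the nodes $u_d$ is a chain in $T$.

Choose $d\in A$ with $d_0\cup\{c\}\subset d$. Then $u_d\in c\subset T(d)$, whereas $S_d$ is disjoint from $T(d)$. This contradiction proves the lemma.
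\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $\langle e,O\rangle\in Q$. By Lemma \ref{lem:game} we may apply Lemma \ref{lem:options} to $A=A(e,O)$ and $F_d=F(e\cup\{d\},O)$. By elementarity we can choose the countable set $A_0$ in $N$, and then $A_0\subset N$. Take $d\in A_0$ such that $t\in T(d)$ or $\ex(t,d)\notin F_d$.

If $t\in T(d)$ or $\ex(t,d)\notin N$, then $\langle e\cup\{d\},O\rangle\in E_t$. In the remaining case $u=\ex(t,d)$ belongs to $N\setminus F_d$. Then $\langle e\cup\{d\},O\cup\{u\}\rangle$ is safe and lies in $N$, so it belongs to $E_t$.
\end{proof}

\section{Proof of Theorem C}

We keep the notation of Section 1, with $P$ now semiproper and $\theta$ large enough to witness this. Assume that the nodes of $T$ are ordinals below $\lambda$ and that $\chi>\lambda$. Fix bijections $f_\gamma:\gamma\to|\gamma|$ for $\omega_1\le\gamma<\lambda$, and put $\lambda$ and the sequence of these bijections into $e_0$.

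The next lemma makes $M_g$ impossible to enlarge inside $\lambda$ without adding a countable ordinal. It is in the spirit of Todor\v cevi\'c's theorem \cite{T2} that a strong form of Chang's conjecture fails when $\cc>\aleph_2$.

\begin{lemma}\label{lem:max}
There is a family of at most $\lambda$ dense subsets of $Q$ such that for every filter $g$ meeting them and every $u\in\lambda\setminus M_g$, some function $f:\lambda\to\omega_1$ in $M_g$ satisfies $f(u)\notin M_g$.
\end{lemma}

To obtain Theorem C, repeat the proof of Claim \ref{cl:cover} with a filter $g$ which also meets these dense sets. This is possible because $\lambda<\covM$. Semiproperness provides a generic $G\ni p$ with $M[G]\cap\omega_1=M\cap\omega_1$.

If some $u\in\lambda\setminus M$ were in $M[G]$, then the countable ordinal $f(u)$ given by Lemma \ref{lem:max} would be in $M[G]\setminus M$. Hence $M[G]\cap\lambda=M\cap\lambda$. Properness was used only to see that a node of $T$ in $M[G]$ belongs to $M$, so the rest of the proof is unchanged.

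\begin{proof}[Proof of Lemma \ref{lem:max}]
Consider an ordinal $\gamma\ge\omega_1$ with $|\gamma|^+\le\lambda$, and write $\rho=|\gamma|$ and $\nu=\rho^+$. Say that $\langle e,O\rangle\in Q$ \emph{rejects} $\gamma$ if one of the following holds:
\begin{enumerate}
\item[(a)] $\Sk(e)$ contains an ordinal from the interval $[\gamma,\nu)$;
\item[(b)] for some $\beta\in\Sk(e)\cap\gamma$, either $f_\gamma(\beta)\in O$ or $f_\gamma(\beta)\notin N$;
\item[(c)] there are $\beta<\beta'<\gamma$ with $\beta\in O$, $\beta'\in\Sk(e)$ and $f_\gamma(\beta)\in\Sk(e)$.
\end{enumerate}

\begin{claim}\label{cl:reject}
If $\langle e,O\rangle\in Q$ and $\nu\in\Sk(e)$, then some extension of $\langle e,O\rangle$ rejects $\gamma$.
\end{claim}

\begin{proof}
Put $A=A(e,O)$. For $d\in A$ let $F_d=F(e\cup\{d\},O)$ and $\beta_d=\sup(d\cap\nu)$. Then $\beta_d\in\Sk(e\cup\{d\})\cap\nu$, and the ordinals $\beta_d$ are unbounded in $\nu$. We show that some $d\in A$ has the following property:
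\begin{equation}\label{eq:star}
\forall\xi\in F_d\cap\rho\ \ \exists d'\in A\quad
\beta_d<\beta_{d'},\ \ \xi\in F_{d'},\ \ \beta_d\notin F_{d'}.
\end{equation}

If not, choose a counterexample $\xi_d\in F_d\cap\rho$ for each $d\in A$. As $\nu$ is regular and larger than $\rho$, there is $\xi$ such that $\{\beta_d:\xi_d=\xi\}$ is unbounded in $\nu$. Since $\nu\ge\omega_2$, we can choose $d_i$ for $i<\omega_1$ and $d'$, all with counterexample $\xi$, such that the ordinals $\beta_{d_i}$ are distinct and smaller than $\beta_{d'}$. Now $\xi\in F_{d'}$, so the choice of $\xi_{d_i}$ gives $\beta_{d_i}\in F_{d'}$ for every $i$. This contradicts the countability of $F_{d'}$.

By elementarity, fix $d\in A\cap N$ satisfying \eqref{eq:star}. If $\gamma\le\beta_d$, then $\langle e\cup\{d\},O\rangle$ satisfies (a). So assume $\beta_d<\gamma$ and let $\xi=f_\gamma(\beta_d)$. If $\xi\notin N$, the same pair satisfies (b). If $\xi\in N\setminus F_d$, then $\langle e\cup\{d\},O\cup\{\xi\}\rangle$ is a condition satisfying (b).

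Finally let $\xi\in N\cap F_d$, and choose $d'\in N$ as in \eqref{eq:star}. If $\gamma\le\beta_{d'}$, then $\langle e\cup\{d'\},O\rangle$ satisfies (a). Otherwise consider $\langle e\cup\{d'\},O\cup\{\beta_d\}\rangle$. It is safe because $\beta_d\notin F_{d'}$, and
\[
\xi\in F_{d'}\subset F(e\cup\{d'\},O\cup\{\beta_d\}).
\]
Lemma \ref{lem:game}(3), applied in $N$, extends it to a condition whose hull contains $\xi$. That condition satisfies (c) with $\beta=\beta_d$ and $\beta'=\beta_{d'}$.
\end{proof}

Let $E'_\gamma$ be the set of all $\langle e,O\rangle\in Q$ such that $\nu\notin N$, or $\nu\in O$, or $\langle e,O\rangle$ rejects $\gamma$. This set is dense. Indeed, if $\nu\in N$, then by Lemma \ref{lem:game}(3) any condition can be extended to put $\nu$ either into $O$ or into $\Sk(e)$. In the second case Claim \ref{cl:reject} applies.

Suppose that $g$ meets all the sets $E'_\gamma$. Let $M=M_g$ and $u\in\lambda\setminus M$. The set
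\[
M'=\{f(u):f\in M\text{ is a function with domain }\lambda\}
\]
is an elementary submodel of $H_\theta$ which includes $M\cup\{u\}$. It suffices to show that $M'\cap\omega_1\ne M\cap\omega_1$. Assume that equality holds, and let $\nu$ be the least ordinal in $M$ with $M'\cap\nu\neq M\cap\nu$. Then $\omega_1<\nu\le\lambda$.

The ordinal $\nu$ is a regular cardinal. Otherwise $M$ and $M'$ agree below $\cf\nu$, and a cofinal map in $M$ shows that every element of $M'\cap\nu$ is at most some element of $M\cap\nu$. By the minimality of $\nu$ this would give $M'\cap\nu\subset M$. As $\nu$ is not weakly inaccessible, $\nu=\rho^+$ for some uncountable cardinal $\rho\in M$.

Take $\gamma\in(M'\cap\nu)\setminus M$. By the minimality of $\nu$, it lies above all of $M\cap\nu$. In particular $|\gamma|=\rho$. Since $\nu\in M$ and $g$ meets $E'_\gamma$, some condition in $g$ rejects $\gamma$.

Alternative (a) is impossible because $\gamma$ lies above $M\cap\nu$. Note that $f_\gamma\in M'$. In case (b), the ordinal $f_\gamma(\beta)$ belongs to $(M'\cap\rho)\setminus M$. In case (c), the ordinal $\beta=f_\gamma^{-1}(f_\gamma(\beta))$ belongs to $(M'\cap\beta')\setminus M$. Both $\rho$ and $\beta'$ are in $M\cap\nu$, so either case contradicts the minimality of $\nu$.
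\end{proof}

\section{Proof of Theorem A}

Assume $\MA+\neg\wKH$. Then CH fails, $\cc$ is regular, and $\covM=2^{<\cc}=\cc$. Let $P$ be proper, or let $P$ be semiproper and assume that no cardinal below $\cc$ is weakly inaccessible. Of the two lemmas below, the first is due to Baumgartner \cite{Ba}.

\begin{lemma}\label{lem:seal}
A forcing which preserves $\omega_1$ adds no new cofinal branch to a tree of size and height $\omega_1$.
\end{lemma}

\begin{lemma}\label{lem:fresh}
Let $G\subset P$ be generic and suppose that $V[G]$ contains no new reals. Let $\alpha<\cc$, and let $x\subset\alpha$ in $V[G]$ be such that $x\notin V$ but $x\cap\beta\in V$ for all $\beta<\alpha$. Then no set in $V$ of size less than $\cc$ includes $\{x\cap\beta:\beta<\alpha\}$.
\end{lemma}

For (1), let $P$ be atomless with universe a cardinal below $\cc$. By \cite[Corollary 3]{Za}, $\MA$ implies that every nowhere $\aleph_0$-distributive forcing of size less than $\cc$ adds a Cohen real. So suppose that $P$ is $\aleph_0$-distributive below $p$, and let $G\ni p$ be generic. Then $V[G]$ has no new reals.

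Let $\alpha$ be least with $G\cap\alpha\notin V$. For each $\beta<\alpha$ some condition decides $\dot G\cap\beta$ correctly. Hence all the sets $G\cap\beta$ lie in a ground model set of size at most $|P|$. This contradicts Lemma \ref{lem:fresh}.

For (2), suppose that $V[G]$ contains a new bounded subset of $\cc$ and no new real. Passing to its shortest new initial segment, we obtain $x\subset\alpha$ as in Lemma \ref{lem:fresh}. In $V$, enumerate $\mathcal P(\alpha)$ in order type $\cc$. By the lemma, the indices of the sets $x\cap\beta$, $\beta<\alpha$, are unbounded in $\cc$. Thus the old continuum has cofinality at most $|\alpha|$ in $V[G]$. If it was a successor cardinal in $V$, it is no longer a cardinal.

This proves the implications stated in Remark \ref{rem:hyp}. For consistency we use \cite[Theorem 1.1]{Mo}: if $\kappa$ is Mahlo, there is a generic extension $V_0$ in which $\kappa=\omega_2$ and $\wKH$ fails, and no c.c.c.\ forcing over $V_0$ forces $\wKH$.

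Apply this over $L$. Cutting off the universe if necessary, we may assume that no cardinal above $\kappa$ is inaccessible. Then $V_0$ has no weakly inaccessible cardinals, since such a cardinal would be inaccessible in $L$ and larger than $\kappa$.

In $V_0$, GCH holds from some point on. So for every sufficiently large regular $\nu$, and we take $\nu>(2^{\aleph_1})^{V_0}$, some c.c.c.\ extension $V_1$ of $V_0$ satisfies $\MA+\cc=\nu$. In $V_1$ the statement $\wKH$ fails and there are no weakly inaccessible cardinals. Hence (1) and (2) hold in $V_1$.

\begin{proof}[Proof of Lemma \ref{lem:seal}]
Let $S$ be such a tree. By $\neg\wKH$, its cofinal branches can be listed as $b_\xi$ with countable indices $\xi$. Let $i(s)$ be the least $\xi$ with $s\in b_\xi$, and put $i(s)=\omega_1$ if there is none. The function $i$ is nondecreasing along chains.

Let $S^*$ consist of the nodes with $i(s)=\omega_1$ together with, for each countable value $\xi$ of $i$, the least node $s\in b_\xi$ with $i(s)=\xi$. On $b_\xi$ the function $i$ is bounded by $\xi$, so $b_\xi\cap S^*$ is countable. Therefore $S^*$ has no uncountable chain. By $\MA_{\aleph_1}$ it is a union of countably many antichains \cite{BMR}.

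Let $c$ be a cofinal branch of $S$ in an extension with the same $\omega_1$. Then $c\cap S^*$ is countable. It follows that $i$ takes only countable values on $c$, and only countably many of them. So $i$ is eventually constant on $c$, say with value $\xi$, and $c=b_\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fresh}]
Note that $\alpha$ is a limit ordinal. Suppose that $Y\in V$ is a family of fewer than $\cc$ subsets of $\alpha$ which contains all the sets $x\cap\beta$. Ordered by end-extension, the set
\[
T=\{\langle\beta,y\cap\beta\rangle:\beta<\alpha,\ y\in Y\}
\]
is a tree in $V$ of height $\alpha$ and size less than $\cc=\covM$. The set $x$ determines a new cofinal branch of $T$.

If $\cf^V\alpha=\omega$, this branch is coded by a real, as in Corollary \ref{cor:subset}. If $\cf^V\alpha>\omega_1$, the branch lies in $V$ by Theorem B or C. If $\cf^V\alpha=\omega_1$, it lies in $V$ by the same theorems and Lemma \ref{lem:seal}. Each case is contradictory.
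\end{proof}

We finish with Example \ref{ex}. Let $R=\Add(\omega_2,1)$ as computed in $V_0$. In $V_1$ it is an atomless forcing of size less than $\cc$, so it preserves $\cc$, and it adds a new subset of $\omega_2<\cc$. On the other hand, $R$ is closed in $V_0$ under descending sequences of length at most $\omega_1$, and $V_1$ is a c.c.c.\ extension of $V_0$. By Easton's lemma, $R$ adds no new $\omega_1$-sequences of ordinals to $V_1$. Thus it adds no reals and preserves stationary subsets of $\omega_1$.

\begin{thebibliography}{BMR}

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem[Ba]{Ba} J. E. Baumgartner, \emph{Applications of the Proper Forcing Axiom}, Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

\bibitem[BMR]{BMR} J. E. Baumgartner, J. Malitz and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970), 1748--1753.

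\bibitem[CK]{CK} S. Cox and J. Krueger, \emph{Indestructible guessing models and the continuum}, Fund. Math. 239 (2017), 221--258.

\bibitem[FMS]{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{$0^\sharp$ and some forcing principles}, J. Symbolic Logic 51 (1986), 39--46.

\bibitem[Gi]{Gi} M. Gitik, \emph{Nonsplitting subset of $\mathcal P_\kappa(\kappa^+)$}, J. Symbolic Logic 50 (1985), 881--894.

\bibitem[GH]{GH} M. Golshani and Y. Hayut, \emph{On Foreman's maximality principle}, arXiv:1502.07470.

\bibitem[GS]{GS} M. Golshani and S. Shelah, \emph{Specializing trees and answer to a question of Williams}, arXiv:1708.02719.

\bibitem[Mo]{Mo} R. Mohammadpour, \emph{Martin's Axiom and weak Kurepa hypothesis}, arXiv:2411.04835.

\bibitem[MV]{MV} R. Mohammadpour and B. Veli\v ckovi\'c, \emph{On indestructible strongly guessing models}, arXiv:2303.17458.

\bibitem[Sh]{Sh} S. Shelah, \emph{Preserving old $([\omega]^{\aleph_0},\supseteq^*)$ is proper}, arXiv:1005.2802.

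\bibitem[Si]{Si} J. Silver, \emph{The independence of Kurepa's conjecture and two-cardinal conjectures in model theory}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 383--390.

\bibitem[T1]{T1} S. Todor\v cevi\'c, \emph{Some combinatorial properties of trees}, Bull. London Math. Soc. 14 (1982), 213--217.

\bibitem[T2]{T2} S. Todor\v cevi\'c, \emph{Conjectures of Rado and Chang and cardinal arithmetic}, Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 385--398.

\bibitem[Ve]{Ve} B. Veli\v ckovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. 94 (1992), 256--284.

\bibitem[Za]{Za} J. Zapletal, \emph{Small forcings and Cohen reals}, arXiv:math/9409203.

\end{thebibliography}

\end{document}
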